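\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{PropD}{Proposition D}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathcal I}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Recurrence and ergodicity of twist maps with inner kicks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider area-preserving twist maps of the infinite cylinder whose kick and twist are boundary values of inner functions. The basic example is the standard map with the kick $K\tan\pi x$, $K>0$. We show that the momentum follows an exact Cauchy law, and that every map in this class is conservative and ergodic, with a return sequence of order $\log n$. If the kick and the twist are continuous almost everywhere, then the map is also mixing in the sense of Krickeberg, at an explicit rate $c/n$. No periodicity in the momentum is assumed, and the proofs use neither smoothness nor hyperbolicity. The results also apply to maps of Fermi type and to a family of real birational maps.
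\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{sec:intro}

Let $\phi:\R/\Z\to\R$ and $\omega:\R\to\R/\Z$ be measurable functions, called the \emph{kick} and the \emph{twist}. The equations
\begin{equation}\label{eq:twist}
p_{n+1}=p_n+\phi(x_n),\qquad x_{n+1}=x_n+\omega(p_{n+1})
\end{equation}
define an invertible area-preserving map of the cylinder $\R/\Z\times\R$. Maps of this form are the usual models of transport in Hamiltonian systems. The choice $\omega(p)=p$ gives the standard maps, and $\omega(p)=\mathrm{const}/p$ gives the simplified models of Fermi acceleration (see \cite{Ch79,LL92}). The main questions are how the momentum $p_n$ spreads, whether a typical orbit keeps returning to a bounded region, and whether the map is ergodic on the whole cylinder. Since the area is infinite, recurrence does not follow from Poincar\'e's theorem.

For smooth kicks, invariant circles and elliptic islands often rule out ergodicity, so it is natural to look at kicks with singularities. For instance, De Simoi and Dolgopyat \cite{DD12} proved that escaping orbits have zero measure in a class of piecewise smooth Fermi--Ulam models. When the kick has poles it is not integrable, and one expects anomalous transport. The simplest case is the \emph{tangent standard map}
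\begin{equation}\label{eq:tan}
p_{n+1}=p_n+K\tan\pi x_n,\qquad x_{n+1}=x_n+p_{n+1}.
\end{equation}
It was studied by Okubo and Umeno \cite{OU16,OU17}, who obtained hyperbolicity and mixing of its quotient on the torus, for a range of parameters which includes all $K>0$. From the Cauchy distribution of the individual kicks, and from numerical experiments, they inferred that the momentum is asymptotically Cauchy distributed. Mixing on the torus does not by itself give such a limit law. Neither does it decide the dynamics on the cylinder, where Cauchy diffusion lies on the border between recurrence and transience. As far as we know, recurrence and ergodicity of \eqref{eq:tan} on the cylinder have not been established for any value of $K$.

We settle these questions for all $K>0$, and in fact for a large class of maps \eqref{eq:twist}, most of which do not descend to a torus. Let $\D$ be the unit disc, $\T$ the unit circle and $\HH$ the upper half-plane. We use the coordinate $z=e^{2\pi ix}$, so that the cylinder becomes $M=\T\times\R$. The area is $m=\lambda\times dp$, where $\lambda$ is the normalized Lebesgue measure on $\T$.

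\begin{defn}[{\bf Inner twist map}{}]\label{def:inner}
Let $\Phi:\D\to\HH$ and $\Theta:\HH\to\D$ be holomorphic maps which are \emph{inner}, that is, the non-tangential limits of $\Phi$ are real almost everywhere and those of $\Theta$ have modulus one almost everywhere. The corresponding \emph{inner twist map} is
\[
T:M\to M,\qquad T(z,p)=\bigl(z\,\Theta(p+\Phi(z)),\;p+\Phi(z)\bigr).
\]
We write $(z_n,p_n)=T^n(z,p)$ for $n\in\Z$, and we put
\[
\zeta=\Phi(0)\in\HH,\qquad c=\frac{\Im\zeta}{\pi|\zeta|^2}.
\]
\end{defn}

This is the map \eqref{eq:twist} with $\phi(x)=\Phi(e^{2\pi ix})$ and $e^{2\pi i\omega}=\Theta$. For $w\in\HH$, the \emph{Cauchy law with parameter} $w$ is the probability measure on $\R$ with the density
\[
P_w(t)=\frac{\Im w}{\pi|t-w|^2}.
\]
Our first result describes the spreading of the momentum.

\begin{ThmA}
Let $T$ be an inner twist map.
\begin{itemize}
\item[\rm(a)] For almost every $p_0\in\R$, if $z_0$ is uniformly distributed on $\T$, then for every $n\ge1$ the variable $p_n-p_0$ has the Cauchy law with parameter $n\zeta$.
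\item[\rm(b)] If $(z_0,p_0)$ has any absolutely continuous distribution on $M$, then the law of $p_n/n$ converges in total variation to the Cauchy law with parameter $\zeta$.
\end{itemize}
\end{ThmA}

Thus at time $n$ the momentum is typically of order $n$. Our main theorem shows that, in spite of this, almost no orbit escapes. The notions from ergodic theory which appear in it are recalled in Section~\ref{sec:prelim}.

\begin{ThmB}
Every inner twist map $T$ is conservative and ergodic with respect to the area. In particular, almost every forward orbit is dense in the cylinder. Moreover:
\begin{itemize}
\item[\rm(a)] The product of $T$ with any ergodic automorphism of a probability space is conservative and ergodic.
\item[\rm(b)] The map $T$ is rationally ergodic, and for all bounded measurable sets $E,E'\subset M$,
\[
\lim_{n\to\infty}\frac1{\log n}\sum_{j=0}^{n-1}m(E\cap T^{-j}E')=c\,m(E)\,m(E').
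\]
\end{itemize}
\end{ThmB}

\begin{rem}
The recurrence is marginal. Theorem~A gives $m(E\cap T^{-n}E)=O(1/n)$ for every bounded set $E$. Hence, by the Borel--Cantelli lemma, almost every orbit of the product of two inner twist maps tends to infinity.
\end{rem}

Under the continuity assumption which is customary for mixing in the sense of Krickeberg \cite{Kr67}, the averaging in Theorem~B can be removed.

\begin{ThmC}
Let $T$ be an inner twist map such that the boundary functions of $\Phi$ and $\Theta$ are continuous almost everywhere. Then
\[
\lim_{n\to\infty}n\,m(E\cap T^{-n}E')=c\,m(E)\,m(E')
\]
for all bounded measurable sets $E,E'\subset M$ whose boundaries have zero area.
\end{ThmC}

All three theorems apply to the next three examples.

\begin{ex}[\bf Tangent standard maps]\label{ex:tan}
For $K>0$, the functions
\[
\Phi(u)=iK\,\frac{1-u}{1+u},\qquad\Theta(w)=e^{2\pi iw}
\]
give the map \eqref{eq:tan}, with $c=1/(\pi K)$. More generally, one can take any finite sum
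\[
\phi(x)=b+\sum_jK_j\tan\pi(x-a_j),\qquad K_j>0,\quad a_j,b\in\R,
\]
for which $\zeta=b+i\sum_jK_j$. In particular, no constant torque $b$ is strong enough to make a positive measure of orbits escape.
\end{ex}

\begin{ex}[\bf Maps of Fermi type]
For $\tau>0$, the function $\Theta(w)=e^{-2\pi i\tau/w}$ is inner. With the same $\Phi$ as above, and after replacing $x$ by $-x$, we obtain
\[
p_{n+1}=p_n-K\tan\pi x_n,\qquad x_{n+1}=x_n+\frac{\tau}{p_{n+1}}.
\]
Here the twist is not periodic, and it degenerates as $|p|\to\infty$.
\end{ex}

\begin{ex}[\bf Birational maps]
Let $\Theta(w)=(1+iw)/(1-iw)$, keep the same $\Phi$, and use the coordinate $t=\tan\pi x$. Then $T$ becomes the real birational map
\[
p'=p+Kt,\qquad t'=\frac{t+p'}{1-tp'}.
\]
It is therefore conservative and ergodic with respect to $dt\,dp/(1+t^2)$ for every $K>0$.
\end{ex}

\begin{rem}
The general form of $\Phi$ is $b+i\int_\T\frac{\eta+u}{\eta-u}\,d\nu(\eta)$, where $b\in\R$ and $\nu\neq0$ is a finite positive singular measure. So Theorems~A and~B also cover kicks which are unbounded on every interval. On the other hand, the kick of an inner twist map is never integrable, and our results say nothing about smooth kicks. They also do not cover \eqref{eq:tan} for $K<0$; note that for $-4/\pi<K<0$ this map has an elliptic fixed point.
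\end{rem}

The map in Example~\ref{ex:tan} is an extension of a map of the torus, and its recurrence could also be derived from Theorem~A and a criterion of Schmidt \cite{Sc06}. For a general twist we use the following exact identity, which serves as a substitute for the Markov property.

\begin{PropD}
Let $T$ be an inner twist map, and let $F$ be the probability density on $\R$ proportional to
\[
\frac{\bigl|1-\overline{\Theta(i)}\,\Theta(p)\bigr|^2}{1+p^2}.
\]
Suppose that $(z_0,p_0)$ has the distribution $F(p)\,dm$. Then for all $j,l\ge0$ the pair $(p_{-j},p_l)$ has the same law as $(X-jY,\,X+lY')$, where $X,Y,Y'$ are independent, $X$ has the density $F$, and $Y,Y'$ have the density $P_\zeta$.
\end{PropD}

The proofs extend to two variables some methods from the ergodic theory of inner functions. An inner function carries Poisson kernels to Poisson kernels (Nordgren \cite{No68}, Letac \cite{Le77}). Aaronson used this to decide recurrence on the boundary by a series computed along one interior orbit \cite{Aa78}, and more recently to prove Krickeberg mixing for exact parabolic inner functions \cite{Aa26}. For an invertible map such as $T$, Poisson kernels are no longer carried to Poisson kernels, and only the integrals of pluriharmonic functions can be computed. We make up for this by combining two holomorphic extensions, one of $T$ and one of $T^{-1}$, which together control all Fourier modes. A related splitting of frequencies into quadrants was used by Slipantschuk, Bandtlow and Just \cite{SBJ17} for Anosov maps of the torus built from Blaschke products; see also \cite{PS08} for such maps. The orthogonality behind Proposition~D is of the same kind as that of the incoming and outgoing subspaces of Lax and Phillips \cite{LP67}.

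Section~\ref{sec:prelim} collects the notation and the standard facts that we need. Theorem~A is proved in Section~\ref{sec:A}, Proposition~D and Theorem~B in Section~\ref{sec:B}, and Theorem~C in Section~\ref{sec:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}

A holomorphic function and its boundary function are denoted by the same symbol. We fix Borel versions $\Phi:\T\to\R$ and $\Theta:\R\to\T$ which are defined everywhere, so that $T$ is a Borel bijection of $M$ preserving $m$. In Theorem~C these versions are chosen to be continuous almost everywhere. A function of $p$ is also regarded as a function on $M$. The letter $C$ stands for positive constants, which may change from line to line.

For $h\in L^\infty(M)$ and $k\in\Z$, the $k$-th \emph{mode} of $h$ is
\[
h_k(p)=\int_\T h(z,p)\,z^{-k}\,d\lambda(z).
\]

\subsection*{Bounded holomorphic functions and Poisson integrals}

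We write $H^\infty$ for the space of bounded holomorphic functions on $\HH$, viewed as a subspace of $L^\infty(\R)$. For $\psi\in H^\infty$ we put $\psi^*(w)=\overline{\psi(-\overline w)}$, so that $\psi^*\in H^\infty$. Let
\[
\chi_\ell(w)=\frac{(w-i)^\ell}{(w+i)^{\ell+2}},\qquad\ell\ge0.
\]
We use the following standard facts (see e.g.\ \cite[Chapter~II]{Ga07}).
\begin{itemize}
\item[(H1)] A function $\psi\in L^\infty(\R)$ belongs to $H^\infty$ if and only if $\int_\R\psi\chi_\ell\,dp=0$ for all $\ell\ge0$.
\item[(H2)] If both $\psi$ and $\overline\psi$ belong to $H^\infty$, then $\psi$ is constant.
\item[(H3)] The functions $e^{i\xi p}$ span a weak-$*$ dense subspace of $H^\infty$ when $\xi$ ranges over $[0,\infty)$, and of $L^\infty(\R)$ when $\xi$ ranges over $\R$.
\end{itemize}

For $(u,w)\in\D\times\HH$ let
\[
Q_u(z)=\frac{1-|u|^2}{|z-u|^2},\qquad P_{u,w}(z,p)=Q_u(z)P_w(p).
\]
Each $P_{u,w}$ is a probability density on $M$. The \emph{Poisson integral} of $h\in L^\infty(M)$ is
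\[
\widetilde h(u,w)=\int_M h\,P_{u,w}\,dm.
\]

\begin{lem}\label{lem:dense}
The functions $P_{u,w}/P_i$ span a uniformly dense subspace of $C(\T\times(\R\cup\{\infty\}))$. Consequently, they span a dense subspace of $L^2(P_i\,dm)$, the functions $P_{u,w}$ span a dense subspace of $L^1(m)$, and every $h\in L^\infty(M)$ is determined by $\widetilde h$.
\end{lem}

\begin{proof}
In the coordinate $v=(p-i)/(p+i)$, these functions are the products $Q_u(z)Q_{u'}(v)$ on $\T^2$, where $u,u'\in\D$. Expanding the kernels in power series, we see that a complex measure annihilating all such products has no non-zero Fourier coefficient, so it vanishes. The first assertion follows by the Hahn--Banach theorem, and it implies the others.
\end{proof}

\subsection*{Infinite ergodic theory}

Let $U$ be an invertible measure-preserving transformation of a $\sigma$-finite measure space $(N,\nu)$. We write $S_nG=\sum_{j=0}^{n-1}G\circ U^j$, and we denote by $\II$ the $\sigma$-algebra of invariant sets.

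\begin{defn}
The transformation $U$ is:
\begin{itemize}
\item[$\circ$] \emph{conservative}, if almost every point of every measurable set returns to this set;
\item[$\circ$] \emph{ergodic}, if every set in $\II$ is null or has null complement;
\item[$\circ$] \emph{rationally ergodic}, if it is conservative and ergodic, and there is a set $E$ of positive finite measure with $\int_E(S_n1_E)^2\,d\nu\le C\bigl(\int_ES_n1_E\,d\nu\bigr)^2$ for all $n$.
\end{itemize}
\end{defn}

If $U$ is conservative and ergodic, then almost every forward orbit visits any given set of positive measure infinitely often. For this fact and the next theorem, see \cite[Sections~1.1, 1.2 and~2.2]{Aa97}.

\begin{thm}[{\bf Hopf}{}]\label{thm:hopf}
Let $F>0$ be a probability density on $(N,\nu)$.
\begin{itemize}
\item[\rm(a)] The map $U$ is conservative if and only if $S_nF\to\infty$ almost everywhere.
\item[\rm(b)] In this case $S_nG/S_nF\to\E(G/F\mid\II)$ almost everywhere for every $G\in L^1(\nu)$, where the conditional expectation is taken with respect to $F\,d\nu$.
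\end{itemize}
\end{thm}

\subsection*{Shears and time reversal}

We have $T=D\circ V$, where
\[
V(z,p)=(z,\,p+\Phi(z)),\qquad D(z,p)=(z\,\Theta(p),\,p).
\]
Both shears preserve $m$. The same formulas define holomorphic self-maps of $\D\times\HH$, and for $(u,w)\in\D\times\HH$ and $n\ge0$ we write
\[
(Z_n,W_n)=T^n(u,w).
\]

Let $D^*$ be the shear defined by $\Theta^*$, with the boundary values $\Theta^*(p)=\overline{\Theta(-p)}$. Then $T^*=D^*\circ V$ is an inner twist map with the same constants $\zeta$ and $c$ as $T$. We denote the second coordinate of $(T^*)^n$ by $p_n^*$. Put
\[
J(z,p)=(z,-p),\qquad R(z,p)=J\circ D^{-1}(z,p)=\bigl(z\,\overline{\Theta(p)},\,-p\bigr).
\]
These maps preserve $m$. Since $J\circ V^{-1}\circ J=V$ and $J\circ D^{-1}\circ J=D^*$, we have
\begin{equation}\label{eq:reverse}
J\circ T^{-1}\circ J=V\circ D^*,\qquad R\circ T^{-1}\circ R^{-1}=T^*,\qquad p_{-n}=-p_n^*\circ R.
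\end{equation}
The effect of $R$ on the modes is
\begin{equation}\label{eq:modes}
(h\circ R)_k(p)=h_k(-p)\,\Theta(p)^{-k}.
\end{equation}

\section{Proof of Theorem~A}\label{sec:A}

We first identify the functions whose Poisson integrals are transported by the dynamics. Let $\PP$ be the space of all $h\in L^\infty(M)$ such that
\[
h_k\in H^\infty\quad\text{and}\quad\overline{h_{-k}}\in H^\infty\qquad\text{for every }k\ge1.
\]
It is invariant under complex conjugation, and it contains all bounded functions of $p$. It also contains every product $a(z)b(p)$ of a bounded holomorphic function on $\D$ and one on $\HH$. The Poisson integral of such a product is $a(u)b(w)$.

\begin{lem}\label{lem:transport}
Let $L$ be any finite composition of the shears $V$, $D$ and $D^*$. If $h\in\PP$, then $h\circ L\in\PP$ and $\widetilde{h\circ L}=\widetilde h\circ L$ on $\D\times\HH$.
\end{lem}

\begin{proof}
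It is enough to consider $L=V$ and $L=D$, because $D^*$ has the same form as $D$. By (H1), the space $\PP$ is weak-$*$ closed. Composition with $L$ is weak-$*$ continuous, as $L$ is invertible and preserves $m$. Hence the functions $h\in\PP$ which satisfy the conclusion form a weak-$*$ closed subspace. This subspace is invariant under conjugation.

Every $h\in\PP$ is the weak-$*$ limit of its Fej\'er means in the variable $z$, and these are linear combinations of the functions $h_k(p)z^k$. So, by (H3), it remains to treat $h=z^ke^{i\xi p}$ with $k\ge0$ and $\xi\ge0$. For this function
\[
h\circ V=\bigl(z^ke^{i\xi\Phi(z)}\bigr)\cdot e^{i\xi p},\qquad h\circ D=z^k\cdot\bigl(\Theta(p)^ke^{i\xi p}\bigr).
\]
Both are products of bounded holomorphic functions of one variable. Thus they belong to $\PP$, and their Poisson integrals are given by the same formulas, as required.
\end{proof}

Next, we describe the interior orbits.

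\begin{lem}\label{lem:interior}
For every $(u,w)\in\D\times\HH$ we have $Z_n\to0$ and $W_n/n\to\zeta$.
\end{lem}

\begin{proof}
By definition,
\[
Z_n=u\prod_{j=1}^n\Theta(W_j),\qquad W_n=w+\sum_{j=0}^{n-1}\Phi(Z_j).
\]
In particular $|Z_j|\le|u|$, so the points $\Phi(Z_j)$ lie in a compact subset of $\HH$. It follows that $\Im W_n\ge n/C$ and $|W_n+i|\le Cn$ for $n\ge1$. The Schwarz--Pick lemma gives
\[
1-|\Theta(W_n)|\ge\frac{1-|\Theta(i)|}{1+|\Theta(i)|}\left(1-\left|\frac{W_n-i}{W_n+i}\right|\right)
\ge\frac{1-|\Theta(i)|}{1+|\Theta(i)|}\cdot\frac{2\Im W_n}{|W_n+i|^2}\ge\frac1{Cn}.
\]
Therefore $\sum_n(1-|\Theta(W_n)|)=\infty$, and so $Z_n\to0$. Then $\Phi(Z_n)\to\zeta$, which yields $W_n/n\to\zeta$.
\end{proof}

Applying Lemma~\ref{lem:transport} to a function $A\in L^\infty(\R)$, we obtain
\begin{equation}\label{eq:law}
\int_M A(p_n)\,P_{u,w}\,dm=\int_\R A\,P_{W_n}\,dt,\qquad n\ge0.
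\end{equation}
In other words, under $P_{u,w}\,dm$ the variable $p_n$ has the Cauchy law with parameter $W_n$. By Lemma~\ref{lem:interior}, the functions $nP_{W_n}$ are uniformly bounded and converge pointwise to $c$. Hence
\begin{equation}\label{eq:local}
\lim_{n\to\infty}n\int_M A(p_n)\,P_{u,w}\,dm=c\int_\R A\,dt\qquad\text{for }A\in L^1(\R).
\end{equation}

\begin{proof}[Proof of Theorem~\rm A]
For $u=0$ we have $Z_n=0$ and $W_n=w+n\zeta$. Let $A\in L^\infty(\R)$ and $n\ge1$. By \eqref{eq:law}, the two sides of
\begin{equation}\label{eq:zero}
\int_\T A(p_n(z,p))\,d\lambda(z)=\int_\R A\,P_{p+n\zeta}\,dt
\end{equation}
are bounded functions of $p$ with the same Poisson integral in $\HH$. So they agree for almost every $p$. Letting $A$ run through a countable dense subset of $C_0(\R)$, we obtain~(a).

For $g\in L^1(m)$, let $\Lambda_ng$ be the image of the measure $g\,dm$ under $p_n/n$. Its total variation is at most $\|g\|_1$. If $g=P_{u,w}$, then $\Lambda_ng$ has the density $P_{W_n/n}$, which tends to $P_\zeta$ in $L^1(\R)$ by Lemma~\ref{lem:interior}. By Lemma~\ref{lem:dense}, it follows that $\Lambda_ng\to(\int g\,dm)P_\zeta\,dt$ in total variation for every $g\in L^1(m)$. This proves~(b).
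\end{proof}

\section{Proof of Proposition~D and Theorem~B}\label{sec:B}

In this section $\gamma=\Theta(i)$, and
\[
F(p)=\kappa\,\frac{|1-\overline\gamma\,\Theta(p)|^2}{1+p^2}
\]
is the probability density from Proposition~D. We put $d\mu=F\,dm$. Since $|\gamma|<1$, we have
\begin{equation}\label{eq:comparable}
P_i/C\le F\le CP_i.
\end{equation}
The choice of $F$ is explained by the following property.

\begin{lem}\label{lem:weight}
For every $\psi\in H^\infty$ we have $\int_\R F\,\Theta\,\psi\,dp=0$.
\end{lem}

\begin{proof}
As $|\Theta|=1$ on $\R$, we can write
\[
F\Theta=\kappa\,\frac{(1-\overline\gamma\,\Theta)(\Theta-\gamma)}{(p-i)(p+i)}
=\kappa\,(1-\overline\gamma\,\Theta)\cdot\left[(\Theta-\gamma)\,\frac{p+i}{p-i}\right]\cdot\chi_0 .
\]
The function in square brackets belongs to $H^\infty$, because $\Theta-\gamma$ vanishes at $i$. The assertion now follows from (H1).
\end{proof}

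\begin{proof}[Proof of Proposition~\rm D]
Let $A,B$ be bounded real Borel functions on $\R$, and put
\[
a=A(p_l),\qquad b=B(-p_j^*).
\]
By Lemma~\ref{lem:transport}, we have $a,b\in\PP$. By \eqref{eq:reverse}, we have $B(p_{-j})=b\circ R$. Parseval's identity and \eqref{eq:modes} give
\begin{equation}\label{eq:parseval}
\int_\T A(p_l)B(p_{-j})\,d\lambda=\sum_{k\in\Z}a_k(p)\,\overline{b_k(-p)}\,\Theta(p)^k .
\end{equation}
The sum of the absolute values of the terms is at most $\|A\|_\infty\|B\|_\infty$. So the series can be integrated term by term against $F\,dp$.

For $k\ge1$, the $k$-th term equals $a_kb_k^*\Theta^k$, which lies in $\Theta H^\infty$. Its integral vanishes by Lemma~\ref{lem:weight}. The terms with $k\le-1$ are the complex conjugates of these, since $a$ and $b$ are real. Hence
\[
\int_M A(p_l)B(p_{-j})\,d\mu=\int_\R a_0(p)\,b_0(-p)\,F(p)\,dp .
\]
By \eqref{eq:zero}, applied to $T$ and to $T^*$, we have $a_0(p)=\E A(p+lY')$ and $b_0(-p)=\E B(p-jY)$ for almost every $p$. (For $l=0$ or $j=0$ this is trivial.) Thus the last integral equals $\E\bigl(A(X+lY')B(X-jY)\bigr)$, which proves the proposition.
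\end{proof}

We now turn to the Birkhoff sums of $F$.

\begin{lem}\label{lem:weak}
The sequence $S_nF/(c\log n)$, $n\ge2$, is bounded in $L^2(\mu)$ and converges weakly to $1$. In particular, $S_nF\to\infty$ almost everywhere.
\end{lem}

\begin{proof}
For $l\ge1$, the density of $lY'$ is at most $1/(\pi l\Im\zeta)$. Since $F$ is a bounded probability density, it follows that $\E F(p\pm lY')\le C/(l+1)$ for all $p\in\R$ and $l\ge0$. So Proposition~D gives
\[
\int_M F(p_{-j})F(p_0)F(p_l)\,dm\le\frac{C}{(j+1)(l+1)},\qquad j,l\ge0 .
\]
Using the invariance of $m$, we obtain
\begin{equation}\label{eq:renyi}
\int_M(S_nF)^2\,d\mu\le2\sum_{0\le j\le k<n}\int_MF(p_{-j})F(p_0)F(p_{k-j})\,dm\le C(\log n)^2 .
\end{equation}
This proves boundedness. By \eqref{eq:local}, for every $(u,w)\in\D\times\HH$,
\[
\int_M\frac{S_nF}{c\log n}\cdot\frac{P_{u,w}}F\,d\mu
=\frac1{c\log n}\sum_{j=0}^{n-1}\int_MF(p_j)P_{u,w}\,dm
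\longrightarrow1=\int_M\frac{P_{u,w}}F\,d\mu .
\]
The functions $P_{u,w}/F$ span a dense subspace of $L^2(\mu)$, by Lemma~\ref{lem:dense} and \eqref{eq:comparable}. This gives the weak convergence.

If the increasing sequence $S_nF$ did not tend to infinity almost everywhere, it would be uniformly bounded on a set of positive measure. The weak limit would then vanish on this set, which is a contradiction.
\end{proof}

Let $\sigma$ be an ergodic automorphism of a probability space $(\Sigma,\rho)$, and let $U=T\times\sigma$. When $\Sigma$ is a single point, we have $U=T$. In the rest of this section, $S_n$ and $\II$ refer to $U$. By Lemma~\ref{lem:weak} and Theorem~\ref{thm:hopf}(a), the map $U$ is conservative.

\begin{lem}\label{lem:ratio}
Let $G$ be a measurable function on $M\times\Sigma$ with $|G|\le CF$. Then $S_nG/(c\log n)$ converges weakly in $L^2(\mu\times\rho)$ to $\E(G/F\mid\II)$.
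\end{lem}

\begin{proof}
The ratios $r_n=S_nG/S_nF$ are uniformly bounded. By Theorem~\ref{thm:hopf}(b), they converge almost everywhere to $r=\E(G/F\mid\II)$. So $r_nf\to rf$ in norm for every $f\in L^2(\mu\times\rho)$. It remains to pair $r_nf$ with the weakly convergent sequence from Lemma~\ref{lem:weak}.
\end{proof}

For $h\in L^\infty(M\times\Sigma)$ and $\psi\in L^\infty(\Sigma)$, we define $h^\psi\in L^\infty(M)$ by
\[
h^\psi(z,p)=\int_\Sigma h(z,p,y)\,\psi(y)\,d\rho(y).
\]

\begin{lem}\label{lem:invariant}
If $h\in L^\infty(M\times\Sigma)$ is $U$-invariant, then $(h^\psi)_{-k}\in\Theta^kH^\infty$ for all $k\ge0$ and all $\psi\in L^\infty(\Sigma)$.
\end{lem}

\begin{proof}
Fix $k,\ell\ge0$. Let $g(z,p)=z^k\chi_\ell(p)$ and
\[
G(z,p,y)=(g\circ D^{-1})(z,p)\,\psi(y)=z^k\,\Theta(p)^{-k}\chi_\ell(p)\,\psi(y).
\]
Then $g\in\PP$ and $|G|\le CF$. For $j\ge1$ we have $g\circ D^{-1}\circ T^j=g\circ V\circ T^{j-1}$. Hence, by Lemmas~\ref{lem:transport} and~\ref{lem:interior},
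\[
\int_M(g\circ D^{-1}\circ T^j)\,P_{u,w}\,dm=Z_{j-1}^k\,\chi_\ell(W_j)=O(j^{-2}).
\]
It follows that for every $(u,w)\in\D\times\HH$ and $\psi'\in L^\infty(\Sigma)$, the integrals of $S_nG$ against $P_{u,w}\psi'/F$ with respect to $\mu\times\rho$ remain bounded as $n\to\infty$. These test functions span a dense subspace of $L^2(\mu\times\rho)$. So the weak limit in Lemma~\ref{lem:ratio} is zero, that is, $\E(G/F\mid\II)=0$. Since $h$ is invariant, we conclude that
\[
0=\int hG\,d(m\times\rho)=\int_\R(h^\psi)_{-k}\,\Theta^{-k}\chi_\ell\,dp .
\]
As $\ell$ is arbitrary, (H1) shows that $(h^\psi)_{-k}\Theta^{-k}\in H^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\rm B]
We have seen that $U$ is conservative. To prove that it is ergodic, let $h$ be a bounded real $U$-invariant function, and let $\psi\in L^\infty(\Sigma)$ be real. Put $f=h^\psi$ and $f'=f\circ R^{-1}$.

By \eqref{eq:reverse}, the function $h\circ(R^{-1}\times\mathrm{id})$ is invariant under $T^*\times\sigma^{-1}$. So Lemma~\ref{lem:invariant} applies in both directions of time. For each $k\ge0$ it provides $q,r\in H^\infty$ such that
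\[
f_{-k}=\Theta^kq,\qquad f'_{-k}=(\Theta^*)^kr .
\]
By \eqref{eq:modes}, we have $f_{-k}(p)=f'_{-k}(-p)\Theta(p)^k$. Thus $q(p)=f'_{-k}(-p)$, and taking complex conjugates we get
\[
\overline q=\Theta^kr^*\in H^\infty .
\]
By (H2), the function $q$ is constant. Then $|r^*|=|q|$ almost everywhere on $\R$, and evaluation at $i$ gives
\[
|q|=|\gamma|^k|r^*(i)|\le|\gamma|^k|q| .
\]
Hence $q=0$ if $k\ge1$. We have shown that $f_0$ is constant and that $f_{-k}=0$ for $k\ge1$. Since $f$ is real, it is constant.

This holds for every $\psi$, so $h$ coincides almost everywhere with a function of $y$ alone. As $\sigma$ is ergodic, $h$ is constant. This proves~(a), and in particular the conservativity and ergodicity of $T$. Almost every orbit visits each set of a countable base of the topology of $M$, so it is dense.

To prove~(b), take $U=T$, and let $E,E'$ be bounded measurable sets. Then $1_{E'}\le CF$ and $1_E/F\in L^2(\mu)$. By Lemma~\ref{lem:ratio} and ergodicity, $S_n1_{E'}/(c\log n)$ converges weakly in $L^2(\mu)$ to $m(E')$. Pairing with $1_E/F$, we obtain the stated limit. For $E=E'=\T\times[0,1]$, this limit and \eqref{eq:renyi} show that $T$ is rationally ergodic.
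\end{proof}

\section{Proof of Theorem~C}\label{sec:C}

Assume now that the boundary functions of $\Phi$ and $\Theta$ are continuous almost everywhere. Then the shears and their inverses are continuous $m$-almost everywhere. Since they preserve $m$, the same is true of $R^{-1}$ and of $T^j$ for all $j\in\Z$.

We recall two standard properties of vague convergence. Suppose that positive Radon measures $\nu_n$ on $M$ converge vaguely to a measure $\nu\ll m$, and let $f$ be a bounded Borel function which is continuous $m$-almost everywhere.
\begin{itemize}
\item[(V1)] If $f$ has compact support, then $\int f\,d\nu_n\to\int f\,d\nu$.
\item[(V2)] If $f\ge0$, then $\liminf\int f\,d\nu_n\ge\int f\,d\nu$.
\end{itemize}

We begin with three special cases of the theorem. The approximation by Poisson kernels in the proof is the two-variable form of an argument from \cite{Aa26}.

\begin{lem}\label{lem:special}
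Let $g\in C_c(M)$, $A\in C_c(\R)$ and $k,\ell\ge0$. Then, as $n\to\infty$,
\begin{align}
n\int_Mg\,A(p_n)\,dm&\longrightarrow c\int_Mg\,dm\int_\R A\,dt,\label{eq:s1}\\
n\int_Mg\,z_n^k\,\chi_\ell(p_n)\,dm&\longrightarrow0,\label{eq:s2}\\
n\int_MA(p_0)\,(g\circ T^n)\,dm&\longrightarrow c\int_Mg\,dm\int_\R A\,dt.\label{eq:s3}
\end{align}
\end{lem}

\begin{proof}
If $g$ is replaced by $P_{u,w}$, then \eqref{eq:s1} is \eqref{eq:local}. In this case \eqref{eq:s2} holds as well, because the integral equals $Z_n^k\chi_\ell(W_n)=O(n^{-2})$. By \eqref{eq:law} with $(u,w)=(0,i)$, for every $B\in L^1(\R)$ and every measurable $g$ with $g/P_i$ bounded,
\begin{equation}\label{eq:uniform}
n\int_M|g|\,|B(p_n)|\,dm\le\Bigl\|\frac g{P_i}\Bigr\|_\infty\,n\int_\R|B|\,P_{i+n\zeta}\,dt\le\frac{\|B\|_1}{\pi\Im\zeta}\,\Bigl\|\frac g{P_i}\Bigr\|_\infty .
\end{equation}
Also $|\int g\,dm|\le\|g/P_i\|_\infty$. So Lemma~\ref{lem:dense} extends \eqref{eq:s1} and \eqref{eq:s2} to all $g\in C_c(M)$.

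To prove \eqref{eq:s3}, we can assume that $A\ge0$. By \eqref{eq:s1} for $T^*$, the measures $nA(-p_n^*)\,dm$ converge vaguely to $c(\int A\,dt)\,dm$. By \eqref{eq:reverse}, the left-hand side of \eqref{eq:s3} equals
\[
n\int_Mg\,A(p_{-n})\,dm=n\int_M(g\circ R^{-1})\,A(-p_n^*)\,dm .
\]
The function $g\circ R^{-1}$ is bounded, compactly supported and continuous almost everywhere, so (V1) gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\rm C]
Fix a non-negative function $g\in C_c(M)$, and put
\[
\beta=c\int_Mg\,dm,\qquad\nu_n=n\,T^n_*(g\,dm).
\]
It is enough to show that $\nu_n\to\beta m$ vaguely. The theorem then follows by approximating $1_E$ and $1_{E'}$ from above and from below by functions in $C_c(M)$.

By \eqref{eq:uniform}, the projections of the measures $\nu_n$ to $\R$ have uniformly bounded densities. In particular, the sequence $\nu_n$ is vaguely precompact. Let $\nu^{(0)}$ be its limit along a subsequence $n_s$. By a diagonal argument, we can assume that for every $j\ge0$ the measures $\nu_{n_s-j}$ converge vaguely to a measure $\nu^{(j)}$. We prove in three steps that $\nu^{(0)}=\beta m$.

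\medskip
\noindent\emph{Step $1$: the form of the limits.}
Choose $A\in C_c(\R)$ with $g\le A$. By \eqref{eq:s3}, we have $\nu^{(j)}\le c(\int A\,dt)\,m$. So
\[
d\nu^{(j)}=h^{(j)}dm,\qquad0\le h^{(j)}\le C,
\]
with $C$ independent of $j$. By \eqref{eq:s1}, the zero mode of $h^{(j)}$ is the constant $\beta$.

The function $z^k\chi_\ell(p)$ is continuous and has modulus $1/(1+p^2)$. In view of the bound on the projections, its integrals over $\{|p|>r\}$ with respect to $\nu_n$ tend to zero as $r\to\infty$, uniformly in $n$. So we can pass to the limit in \eqref{eq:s2}, and we obtain
\[
\int_\R h^{(j)}_{-k}\,\chi_\ell\,dp=0\qquad\text{for }k,\ell\ge0 .
\]
By (H1), this means that $h^{(j)}_{-k}\in H^\infty$. Put $f^{(j)}=h^{(j)}\circ J$. This function is real, and $f^{(j)}_k=\bigl(h^{(j)}_{-k}\bigr)^*\in H^\infty$ for $k\ge1$. Thus
\begin{equation}\label{eq:step1}
f^{(j)}\in\PP,\qquad f^{(j)}_0=\beta,\qquad\|f^{(j)}\|_\infty\le C .
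\end{equation}

\medskip
\noindent\emph{Step $2$: the limits lie on one orbit.}
We have $\nu_n=\frac n{n-j}\,T^j_*\nu_{n-j}$ for $n>j$. Let $f\in C_c(M)$ be non-negative. Applying (V2) to $f\circ T^j$ and to $f\circ T^{-j}$, we get
\[
\nu^{(0)}\ge T^j_*\nu^{(j)}\qquad\text{and}\qquad\nu^{(j)}\ge T^{-j}_*\nu^{(0)} .
\]
Together these give $\nu^{(0)}=T^j_*\nu^{(j)}$, that is, $h^{(0)}=h^{(j)}\circ T^{-j}$. By \eqref{eq:reverse}, this can be written as
\begin{equation}\label{eq:step2}
f^{(0)}=f^{(j)}\circ(V\circ D^*)^j .
\end{equation}

\medskip
\noindent\emph{Step $3$: conclusion.}
Fix $(u,w)\in\D\times\HH$, and for $j\ge1$ let
\[
(u_j,w_j)=(V\circ D^*)^j(u,w)=V\circ(T^*)^{j-1}\circ D^*(u,w).
\]
The map $V$ does not change the first coordinate, so $u_j\to0$ by Lemma~\ref{lem:interior} for $T^*$. Using \eqref{eq:step1}, \eqref{eq:step2} and Lemma~\ref{lem:transport}, we obtain
\[
\Bigl|\widetilde{f^{(0)}}(u,w)-\beta\Bigr|
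=\Bigl|\widetilde{f^{(j)}}(u_j,w_j)-\widetilde{f^{(j)}}(0,w_j)\Bigr|
\le C\int_\T|Q_{u_j}-1|\,d\lambda\longrightarrow0
\]
as $j\to\infty$. Hence the Poisson integral of $f^{(0)}$ is identically equal to $\beta$. By Lemma~\ref{lem:dense}, we have $h^{(0)}=\beta$ almost everywhere. So $\beta m$ is the only limit point of the sequence $\nu_n$, and the proof is complete.
\end{proof}

\end{document}
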